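\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cat}{\mathbin{\widehat{\#}}}

\title[Gapped modules by comparison with Reeb flows]{Gapped modules and contact spectral invariants by comparison with Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Djordjevi\'c, Uljarevi\'c and Zhang attach a gapped persistence module to a contact Hamiltonian on the boundary of a Liouville domain. Their main results are an interleaving theorem for these modules, and stability and a triangle inequality for the resulting spectral invariants. We derive all three, with smaller constants, from one construction: a map between contact Hamiltonian Floer groups that factors through the Floer homology of a Reeb flow. The proof needs no Floer equation beyond the ordinary continuation equation and the classical pair-of-pants equation for Reeb flows. In particular, it needs no new maximum principle.
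\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation from contact Hamiltonian Floer homology}

Let $(W,\lambda)$ be a Liouville domain with boundary $M$, contact form $\alpha=\lambda|_M$ and Reeb vector field $R$. On the end $[1,\infty)\times M$ of the completion $\widehat W$ we have $\lambda=r\alpha$. With the convention $d\lambda(\cdot,X_H)=dH$, a function $k$ on $M$ gives
\[
X_{rk}=X_k-dk(R)\,r\partial_r,\qquad \alpha(X_k)=k .
\]
In particular $X_r=R$. A \emph{slope} is a smooth function $k\colon S^1\times M\to\R$. It is \emph{admissible} if $X_{rk}$ has no $1$-periodic orbit in the symplectization $(0,\infty)\times M$. We fix a coefficient field and suppress gradings.

The groups under study were constructed by Merry and Uljarevi\'c \cite{MU}. For the present form of admissibility, see \cite[Section 1.2]{DUZ} and \cite[Section 2.1]{C1}. We use their construction in the following form, which is also the starting point of \cite{DUZ}.

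\medskip
\noindent\textit{Floer homology of a slope.} Let $k$ be admissible, and let $(H,J)$ be regular Floer data on $\widehat W$ with $H=rk$ and $J$ of SFT type for large $r$. Their Floer homology $\HF(k)$ is finite dimensional and, up to canonical isomorphism, depends only on $k$. If $k\le k'$ pointwise, monotone homotopies define a continuation map $\sigma_{k,k'}\colon\HF(k)\to\HF(k')$, independent of the homotopy. These maps satisfy
\begin{equation}\label{functor}
\sigma_{k,k}=\mathrm{id},\qquad \sigma_{k',k''}\,\sigma_{k,k'}=\sigma_{k,k''}.
\end{equation}

Constant slopes are cofinal, so the direct limit of the groups $\HF(k)$ is the symplectic homology $\SH(W)$. We write $\pi_k\colon\HF(k)\to\SH(W)$ for the canonical map.

The estimates in \cite{DUZ} involve a contact Hamiltonian $h\colon[0,1]\times M\to\R$ only through its maximum and minimum at each time. Put
\begin{gather*}
I^+(h)=\int_0^1\max_M h_t\,dt,\qquad I^-(h)=\int_0^1\min_M h_t\,dt,\\
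\osc(h,g)=I^+(h)-I^-(g),\qquad \osc(h)=\osc(h,h).
\end{gather*}
The functions $\max_M h_t$ and $\min_M h_t$ depend only on $t$, so they generate reparametrized Reeb flows. The Floer homology of such a flow depends only on its total time. Hence $\HF(h)$ is squeezed between the classical groups with slopes close to $I^-(h)$ and $I^+(h)$. This observation is the basis of all the proofs below.

\subsection{Construction of the gapped module}

For $\eta\in\R$, the isotopy $\phi_R^{\eta t}\phi_h^t$ is generated by $(\eta\#h)_t=\eta+h_t\circ\phi_R^{-\eta t}$. Clearly
\begin{equation}\label{shift}
I^\pm(\eta\#h)=\eta+I^\pm(h).
\end{equation}
The function $\eta\#h$ need not be periodic in $t$. We therefore fix a smooth non-decreasing $\mu\colon[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. A Hamiltonian $h$ on $[0,1]\times M$ is regarded as the slope $\mu'(t)h_{\mu(t)}$. This changes neither the time-one map nor $I^\pm$.

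Write $(\phi_h^1)^*\alpha=e^\kappa\alpha$. Then $\eta\#h$ is admissible exactly when $\eta$ lies outside
\[
\mathcal S_h=\{\eta\in\R : \phi_R^\eta\phi_h^1(x)=x\text{ and }\kappa(x)=0\text{ for some }x\in M\}.
\]
The following fact is known from Rabinowitz Floer theory \cite{AM}. A finite-dimensional argument suffices.

\begin{lemma}\label{sard}
The set $\mathcal S_h$ is closed and nowhere dense.
\end{lemma}

\begin{proof}
It is closed because $M$ is compact. The map $\Psi(\eta,x)=\phi_R^\eta\phi_h^1(x)$ satisfies $\Psi^*\alpha=d\eta+e^\kappa\alpha$. Cover $M$ by finitely many charts. Where $x$ and $\Psi(\eta,x)$ both lie in a given chart, set
\[
F(\eta,x)=\eta-\alpha_x\bigl(\Psi(\eta,x)-x\bigr).
\]
If $\Psi(\eta,x)=x$ and $\kappa(x)=0$, then at this point $F=\eta$ and $dF=d\eta-(\Psi^*\alpha-\alpha)=0$. By Sard's theorem, $\mathcal S_h$ has measure zero.
\end{proof}

\begin{dfn}[{\cite[Definitions 4.1 and 4.9]{DUZ}}]
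Let $\ell\ge0$. An \emph{$\ell$-gapped module} is a family of finite-dimensional vector spaces $V_\eta$ indexed by a subset of $\R$, with structure maps $\iota_{\eta,\eta'}\colon V_\eta\to V_{\eta'}$ for $\eta'=\eta$ and for $\eta'\ge\eta+\ell$. The maps $\iota_{\eta,\eta}$ are identities, and structure maps compose to structure maps.

Let $\delta>0$ be at least the gaps of two such modules $V,V'$. They are \emph{$\delta$-interleaved} if, for every sequence $(\eta_i)_{i\in\mathbb Z}$ of common indices with $\eta_{i+1}\ge\eta_i+\delta$, there are maps
\[
\varphi_i\colon V_{\eta_i}\to V'_{\eta_{i+1}},\qquad \psi_i\colon V'_{\eta_i}\to V_{\eta_{i+1}}
\]
that commute with the structure maps and satisfy $\psi_{i+1}\varphi_i=\iota_{\eta_i,\eta_{i+2}}$ and $\varphi_{i+1}\psi_i=\iota'_{\eta_i,\eta_{i+2}}$. They are \emph{$0$-interleaved} if they are isomorphic.
\end{dfn}

In \cite{DUZ} the maps are required only for sequences whose steps are close to $\delta$, so the condition above is at least as strong.

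\begin{remark}[Earlier proofs]
In \cite{DUZ}, the structure maps and interleavings are continuation maps. This requires a pointwise inequality between Hamiltonians, which the integral bounds in the statement do not supply (see Section \ref{sec-example}). The expanded version \cite{DUZ2} uses a different gap, defined by a maximum over time of the oscillation along Reeb trajectories. Cant \cite{C1} obtains a module with no gap. He uses continuation cylinders for non-negative paths of contactomorphisms and proves a maximum principle for them.

The triangle inequalities in \cite{DUZ,DUZ2,C2} all rest on a pair-of-pants product for general slopes. In \cite{DUZ}, its construction takes up Section 5 and uses the Aleksandrov maximum principle on a slit surface.
\end{remark}

\section{Main results and applications}

Set $m_{h,g}=2\max\{\osc(h,g),\osc(g,h)\}$. The first result contains \cite[Theorem 2.1]{DUZ}.

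\begin{theorem}\label{main}
For every contact Hamiltonian $h$, the spaces $\HF(\eta\#h)$, $\eta\in\R\setminus\mathcal S_h$, form an $\osc(h)$-gapped module $\V_h$ with direct limit $\SH(W)$. Its structure map $\iota_{\eta,\eta'}$ is the continuation map whenever $\eta'-\eta\ge\max_M h_t-\min_M h_t$ for all $t$.

The modules $\V_h$ and $\V_g$ are $\delta$-interleaved for every
\[
\delta\ge\max\{\osc(h),\osc(g),\osc(h,g),\osc(g,h)\}.
\]
In particular, they are $m_{h,g}$-interleaved. They are $0$-interleaved if $h=g$.
\end{theorem}

The \emph{contact spectral invariant} of $a\in\SH(W)$ is
\begin{equation}\label{def-c}
c(a,h)=\inf\{\eta\in\R\setminus\mathcal S_h : a\in\im\pi_{\eta\#h}\}\in[-\infty,\infty).
\end{equation}
This is the formula for $c(a,\V_h)$ in item (b) at the end of \cite[Section 2]{DUZ}. It gives $-\infty$ for $a=0$, a case that \cite{DUZ} treats by a separate convention. It also gives $-\infty$ for the eternal classes of \cite{C2}.

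\begin{theorem}[Stability]\label{stability}
For all $a,h,g$ we have
\[
c(a,g)\le c(a,h)+\osc(h,g).
\]
Thus $c(a,h)$ is finite either for all $h$ or for none. If it is finite, then $|c(a,h)-c(a,g)|\le\frac12m_{h,g}$.
\end{theorem}

The bound in \cite[Theorem 2.2]{DUZ} is $m_{h,g}$.

Let $h\cat g$ generate the concatenation of the two isotopies. After $h$ and $g$ are reparametrized by $\mu$, it equals $2h_{2t}$ on $[0,\frac12]$ and $2g_{2t-1}$ on $[\frac12,1]$. (The factors $2$, which concatenation requires, are missing from the display in \cite{DUZ}; compare \cite[Section 2.1]{UZ2}.) Let $*$ denote the pair-of-pants product on $\SH(W)$.

\begin{theorem}[Triangle inequality]\label{triangle}
For all $a,b\in\SH(W)$ and all $h,g$,
\[
c(a*b,h\cat g)\le c(a,h)+c(b,g)+\osc(h)+\osc(g).
\]
\end{theorem}

The error term in \cite[Theorem 2.10]{DUZ} is $3\max\{\overline{\osc}\,h,\overline{\osc}\,g\}$, where $\overline{\osc}\,h=\max_t(\max_M h_t-\min_M h_t)$. Since $\osc(h)\le\overline{\osc}\,h$, Theorem \ref{triangle} implies that inequality, even with $2$ in place of $3$.

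Two further properties from \cite{DUZ} follow in a few lines. The second is stated there under a topological hypothesis, and is proved without it in \cite{C1}.

\begin{prop}[Spectrality and descent]\label{descent}
If $c(a,h)$ is finite, then it belongs to $\mathcal S_h$. Moreover, $c(a,h)$ depends only on $a$ and on the class of $\{\phi_h^t\}$ in $\widetilde{\operatorname{Cont}}_0(M,\ker\alpha)$.
\end{prop}

We close this section with two comments.

\medskip
(a) The lemmas of Section \ref{sec-classical} are known, and we include their short proofs. Lemma \ref{reeb} is the classical theory of subclosed one-forms \cite{S,AS,R}. Lemma \ref{small} is a special case of the invariance results of \cite{UZ1} and \cite[Section 9]{U}; inverting such continuation maps is the zigzag device of \cite{U}. Bounds on the spectral invariant of the unit by Reeb flows appear in \cite{C2}. What we add is to \emph{define} the structure maps and interleavings by passing through Reeb flows, and to reduce the triangle inequality to the case $h=g=0$.

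\medskip
(b) The method sees only $I^\pm$. It does not recover the sharper later results, namely the gap-free module of \cite{C1}, the error-free triangle inequality of \cite{C2}, or the estimates along Reeb trajectories in \cite{DUZ2}. We do not discuss the duality statement of \cite{DUZ}.

\section{An example}\label{sec-example}

Continuation maps alone do not give Theorem \ref{main}. Let $W$ be a disc, with $M=\R/\mathbb Z$ and $\alpha=dx$. Take $h_t(x)=b(t)\sin2\pi x$, where $b\ge0$, $\int_0^1b\,dt=\frac12$ and $b(\frac12)>\frac12$. Then $\osc(h)=1$. At $t=\frac12$, however,
\[
(\eta+1)\#h-\eta\#h=1-2b(\tfrac12)\sin2\pi(x-\tfrac\eta2),
\]
which is negative for some $x$. So $\eta'-\eta\ge\osc(h)$ does not imply $\eta\#h\le\eta'\#h$.

\section{Two lemmas from Floer theory}\label{sec-classical}

We write Floer's equation as $\partial_su+J(\partial_tu-X_H)=0$, with inputs at $s=+\infty$ and outputs at $s=-\infty$. The action of a loop is $\mathcal A_H(\gamma)=\int H_t(\gamma)\,dt-\int\gamma^*\lambda$.

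\subsection{Reeb slopes and the pair-of-pants product}

A \emph{Reeb slope} is a slope $f$ that depends only on $t$. Put $\bar f=\int_0^1f\,dt$. Then $f$ is admissible exactly when $\bar f\notin\mathcal S_0$. By Lemma \ref{sard}, this can be arranged by adding an arbitrarily small constant.

\begin{lemma}\label{reeb}
For admissible Reeb slopes the following hold.
\begin{enumerate}
\item[(i)] The maps $\sigma_{f,f'}$ extend to all pairs with $\bar f\le\bar f'$, and \eqref{functor} remains true among Reeb slopes.
\item[(ii)] If $\bar f_1+\bar f_2\le\bar f$, then $(\im\pi_{f_1})*(\im\pi_{f_2})\subset\im\pi_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\Sigma,j)$ be the cylinder in (i) and the pair of pants in (ii). There is a one-form $\beta$ on $\Sigma$ with $d\beta\le0$ that equals the prescribed slope times $dt$ far out on each end. Indeed, $(f-\bar f)\,dt$ is exact on $S^1$, so by adding an exact form we may assume that the slopes are constant. Take a closed form with the given input slopes; its output slope is their sum. Then add $b(s)\,dt$ on the output end, where $b$ decreases from the remaining non-negative difference to $0$. The set of forms $\beta$ with given ends is convex, and gluing preserves the condition $d\beta\le0$.

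Choose a Hamiltonian-valued one-form $K$ that equals $r\beta$ for large $r$, and a domain-dependent $J$ of SFT type for large $r$, both matching the Floer data on the ends. Let $u$ solve $(du-X_K)^{0,1}=0$, and put $\rho=r\circ u$. Where $\rho$ is large, $dr\circ J=-\lambda$ gives $d\rho\circ j=-u^*\lambda+\rho\beta$. Hence
\[
-d(d\rho\circ j)=\tfrac12|du-R\otimes\beta|^2\,\mathrm{vol}_\Sigma-\rho\,d\beta\ \ge\ 0 .
\]
By the ordinary maximum principle, all solutions stay in a fixed compact set. There the curvature of $K$ is bounded and compactly supported in $\Sigma$, which bounds the energy. Exactness excludes bubbling. So the standard counting, homotopy and gluing arguments apply, as in \cite{S,R}.

On the cylinder they give maps that are independent of choices and satisfy \eqref{functor}. If $f\le f'$, we may take $\beta=f_s\,dt$ for a monotone homotopy $f_s$, which gives the continuation map. On the pair of pants they give products $\HF(f_1)\otimes\HF(f_2)\to\HF(f)$ that commute with the maps $\sigma$. The product $*$ is by definition the limit of these products over large constant slopes, and (ii) follows.
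\end{proof}

\subsection{Small shifts of a slope}

\begin{lemma}\label{small}
For every admissible slope $k$ there is $\ep_k>0$ with the following property. For $0\le\ep\le\ep_k$, the slopes $k\pm\ep$ are admissible, and $\sigma_{k-\ep,k}$ and $\sigma_{k,k+\ep}$ are isomorphisms.
\end{lemma}

\begin{proof}
Consider in the symplectization the scale-invariant equation
\begin{equation}\label{perturbed}
\dot\gamma=X_{rk_t}(\gamma)+e(t)R(\gamma).
\end{equation}
Along its solutions, $|\frac{d}{dt}\log r|\le C:=\max|dk_t(R)|$. For some $\ep_k>0$ it has no $1$-periodic solution with $|e|\le2\ep_k$. Otherwise, take such solutions with $\sup|e|\to0$ and rescale them to start on $\{r=1\}$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a $1$-periodic orbit of $X_{rk}$, which is impossible. In particular, $k\pm\ep$ is admissible.

Let $H$ be non-degenerate and equal to $rk$ on $\{r\ge r_0\}$, and put $r_1=e^{C+1}r_0$. Choose $\chi(r)$ that vanishes for $r\le r_1$, equals $r$ for $r\ge3r_1$, and satisfies $0\le\chi'\le2$. Then $H\pm\ep\chi$ has slope $k\pm\ep$. A $1$-periodic orbit of $H\pm\ep\chi$ that meets $\{r\ge r_1\}$ would stay in $\{r>r_0\}$ and solve \eqref{perturbed} with $e=\pm\ep\chi'$. So there is no such orbit. Thus $H$ and $H\pm\ep\chi$ have the same orbits, with the same actions.

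Compute the continuation maps using monotone homotopies that change only the coefficient of $\chi$. The energy of a solution is at most the action of its output minus the action of its input. The solutions of zero energy are the stationary cylinders, one for each orbit, and these are regular. Every other solution strictly raises the action. The chain maps are therefore triangular with diagonal entries $\pm1$, and so they are isomorphisms.
\end{proof}

\section{Comparison maps}

For slopes $k$ and $k'$, write $k\preceq k'$ if $I^+(k)\le I^-(k')$. This relation is transitive because $I^-\le I^+$.

\begin{prop}\label{comparison}
For admissible slopes $k\preceq k'$ there are linear maps $T_{k,k'}\colon\HF(k)\to\HF(k')$ such that:
\begin{enumerate}
\item[(i)] $T_{k',k''}\,T_{k,k'}=T_{k,k''}$ whenever $k\preceq k'\preceq k''$;
\item[(ii)] $T_{k,k'}=\sigma_{k,k'}$ if $\max_Mk_t\le\min_Mk'_t$ for all $t$;
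\item[(iii)] $\pi_{k'}\,T_{k,k'}=\pi_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Take any $\ep\in(0,\ep_k]$. Approximate $\max_Mk_t-\ep$ from above and $\min_Mk'_t$ from below by smooth functions of $t$. Since $I^+(k)-\ep<I^-(k')$, this gives admissible Reeb slopes $f,f'$ with
\begin{equation}\label{choice}
k-\ep<f,\qquad \bar f\le\bar f',\qquad f'<k'.
\end{equation}
Define $T_{k,k'}$ as the composition
\[
\HF(k)\xleftarrow{\ \cong\ }\HF(k-\ep)\longrightarrow\HF(f)\longrightarrow\HF(f')\longrightarrow\HF(k').
\]
All four arrows are maps $\sigma$. The first is inverted using Lemma \ref{small}, and the third comes from Lemma \ref{reeb}(i). The shift by $\ep$ is needed only when $I^+(k)=I^-(k')$.

By \eqref{functor} and Lemma \ref{reeb}(i), the composition does not change if we increase $\ep$, lower $f$ or raise $f'$, subject to \eqref{choice}. Any two choices $(\ep_i,f_i,f_i')$, $i=1,2$, can be moved in this way to a common one: take $\ep=\ep_k$ and admissible Reeb slopes with
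\[
k-\ep_k<f<\min(f_1,f_2),\qquad \max(f_1',f_2')<f'<k'.
\]
So $T_{k,k'}$ is well defined.

(i) Define $T_{k,k'}$ using $(\ep,f,f')$. Define $T_{k',k''}$ using $(\ep',p,p')$, with $\ep'$ so small that $f'<k'-\ep'$. Then $f'<k'-\ep'<p$. The middle part of $T_{k',k''}T_{k,k'}$ is
\[
\sigma_{k'-\ep',p}\,\sigma_{k'-\ep',k'}^{-1}\,\sigma_{f',k'}=\sigma_{k'-\ep',p}\,\sigma_{f',k'-\ep'}=\sigma_{f',p}.
\]
Since $\sigma_{p,p'}\sigma_{f',p}\sigma_{f,f'}=\sigma_{f,p'}$, the whole composition is the map $T_{k,k''}$ defined by $(\ep,f,p')$.

(ii) Here we can take $f=f'$. Then $T_{k,k'}=\sigma_{k-\ep,k'}\,\sigma_{k-\ep,k}^{-1}=\sigma_{k,k'}$.

(iii) Let $A$ be an admissible constant larger than $k$ and $k'$. By (i) and (ii), $\sigma_{k',A}T_{k,k'}=\sigma_{k,A}$. Now compose with $\pi_A$.
\end{proof}

\section{Proofs of the main results}

By \eqref{shift},
\begin{equation}\label{order}
\eta\#h\preceq\eta'\#g\quad\Longleftrightarrow\quad\eta'-\eta\ge\osc(h,g).
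\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Set $\iota_{\eta,\eta}=\mathrm{id}$, and set $\iota_{\eta,\eta'}=T_{\eta\#h,\,\eta'\#h}$ for $\eta'-\eta\ge\osc(h)$. The two definitions overlap only if $\osc(h)=0$, and then they agree by Proposition \ref{comparison}(ii). Part (i) of that proposition shows that $\V_h$ is a gapped module, and part (ii) gives the statement about continuation maps. The slopes $\eta\#h$ and the admissible constants are mutually cofinal for $\preceq$, and $T=\sigma$ between constants. So the direct limit of $\V_h$ is $\SH(W)$.

Let $\delta$ be as in the statement, and let $\eta_{i+1}\ge\eta_i+\delta$. By \eqref{order} we may define
\[
\varphi_i=T_{\eta_i\#h,\,\eta_{i+1}\#g},\qquad \psi_i=T_{\eta_i\#g,\,\eta_{i+1}\#h}.
\]
Every arrow in the required diagrams is a map $T$, so they all commute by Proposition \ref{comparison}(i). If $\delta=0$, then $h$ and $g$ depend only on $t$ and have equal integrals. In that case $\mathcal S_h=\mathcal S_g$, and the maps $T_{\eta\#h,\,\eta\#g}$ and $T_{\eta\#g,\,\eta\#h}$ are mutually inverse morphisms of modules.

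Finally, $m_{h,g}\ge\osc(h,g)+\osc(g,h)=\osc(h)+\osc(g)\ge0$, so $\delta=m_{h,g}$ is allowed. If $h=g$, the identity is a $0$-interleaving.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Suppose that $a\in\im\pi_{\eta\#h}$. By \eqref{order} and Proposition \ref{comparison}(iii), $a\in\im\pi_{\eta'\#g}$ for every $\eta'\ge\eta+\osc(h,g)$ outside $\mathcal S_g$. By Lemma \ref{sard}, $c(a,g)\le\eta+\osc(h,g)$. Take the infimum over $\eta$. The remaining claims follow by exchanging $h$ and $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triangle}]
The slope $\eta\#0$ is a Reeb slope with integral $\eta$. Hence Lemmas \ref{reeb}(ii) and \ref{sard} give $c(a*b,0)\le c(a,0)+c(b,0)$. Also, $I^-(h\cat g)=I^-(h)+I^-(g)$. Applying Theorem \ref{stability} three times, we obtain
\begin{align*}
c(a*b,h\cat g)&\le c(a*b,0)-I^-(h)-I^-(g)\\
&\le c(a,0)+c(b,0)-I^-(h)-I^-(g)\\
&\le c(a,h)+I^+(h)+c(b,g)+I^+(g)-I^-(h)-I^-(g).
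\end{align*}
The last line equals $c(a,h)+c(b,g)+\osc(h)+\osc(g)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
If $k$ and $k'$ are admissible and $|k'-k|\le\ep_k$, then
\[
\im\pi_{k-\ep_k}\subset\im\pi_{k'}\subset\im\pi_{k+\ep_k}.
\]
By Lemma \ref{small}, both outer terms equal $\im\pi_k$. So $\im\pi_k$ is constant along any continuous path of admissible slopes.

If $c(a,h)$ were finite and outside the closed set $\mathcal S_h$, then $\im\pi_{\eta\#h}$ would be constant for $\eta$ near $c(a,h)$. This contradicts \eqref{def-c}. If $h^s$ generates a homotopy of isotopies with fixed endpoints, then $\mathcal S_{h^s}$ does not depend on $s$. For $\eta$ outside this set, $s\mapsto\eta\#h^s$ is a path of admissible slopes. Hence $\im\pi_{\eta\#h^s}$, and with it $c(a,h^s)$, does not depend on $s$.
\end{proof}

\begin{thebibliography}{DUZ2}

\bibitem[AS]{AS} M. Abouzaid and P. Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. \textbf{14} (2010), 627--718.

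\bibitem[AM]{AM} P. Albers and W. J. Merry, \emph{Orderability, contact non-squeezing, and Rabinowitz Floer homology}, J. Symplectic Geom. \textbf{16} (2018), 1481--1547.

\bibitem[C1]{C1} D. Cant, \emph{Shelukhin's Hofer distance and a symplectic cohomology barcode for contactomorphisms}, arXiv:2309.00529.

\bibitem[C2]{C2} D. Cant, \emph{Remarks on eternal classes in symplectic cohomology}, arXiv:2410.03914.

\bibitem[DUZ]{DUZ} D. Djordjevi\'c, I. Uljarevi\'c and J. Zhang, \emph{Quantitative characterization in contact Hamiltonian dynamics -- I}, arXiv:2309.00527.

\bibitem[DUZ2]{DUZ2} D. Djordjevi\'c, I. Uljarevi\'c and J. Zhang, \emph{Quantitative contact Hamiltonian dynamics}, arXiv:2507.13234.

\bibitem[MU]{MU} W. J. Merry and I. Uljarevi\'c, \emph{Maximum principles in symplectic homology}, Israel J. Math. \textbf{229} (2019), 39--65.

\bibitem[R]{R} A. F. Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. \textbf{6} (2013), 391--489.

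\bibitem[S]{S} P. Seidel, \emph{A biased view of symplectic cohomology}, Current Developments in Mathematics 2006, International Press, 2008, 211--253.

\bibitem[U]{U} I. Uljarevi\'c, \emph{Selective symplectic homology with applications to contact non-squeezing}, Compos. Math. \textbf{159} (2023), 2458--2482.

\bibitem[UZ1]{UZ1} I. Uljarevi\'c and J. Zhang, \emph{Hamiltonian perturbations in contact Floer homology}, J. Fixed Point Theory Appl. \textbf{24} (2022), Paper No. 71.

\bibitem[UZ2]{UZ2} I. Uljarevi\'c and J. Zhang, \emph{Contact quasi-states and their applications}, arXiv:2503.18750.

\end{thebibliography}

\end{document}
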